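\documentclass[10pt,leqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathfrak F}
\newcommand{\Oo}{\mathfrak O}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\pp}{\mathsf p}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
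\newtheorem{remark}[theorem]{Remark}

\title{Commutativity of spherical Hecke Ext-algebras in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split connected reductive group over a finite extension $\F$ of $\bbQ_p$ with ramification index $e$, and let $E_K^*$ be the Hecke Ext-algebra of a hyperspecial subgroup $K$ over a field of characteristic $p$. We list all cases in which $E_K^*$ is commutative. Apart from certain tori, they are $\SL_2(\bbQ_p)$ and $\PGL_2(\bbQ_p)$ with $p\geq5$. This answers a question left open by Kozio{\l}--Ollivier--Stockton.

We also prove that $E_K^*$ is graded-commutative only when $G$ is a torus, with one family of cases left undecided: groups of type $A_1^r$ with connected center, when $(p-1)/2<e<p-1$. The failure of graded commutativity was previously known for $\SL_2(\F)$ with $\F$ unramified, $p$ odd and $\F\neq\bbQ_3$. When $e$ is large, we show that even the degree zero part of $E_K^*$ is not central.
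\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite extension $\F$ of $\bbQ_p$, with ring of integers $\Oo$, residue field $\bbF_q$ of order $q=p^f$, and ramification index $e$. Let $\bG$ be a split connected reductive group over $\Oo$, and put $G:=\bG(\F)$ and $K:=\bG(\Oo)$. For a coefficient ring $k$, the \emph{spherical Hecke Ext-algebra}, or spherical derived Hecke algebra, is
\[ E_K^*:=\Ext^*_G\big(k[G/K],k[G/K]\big)^{\mathrm{op}}, \]
where the Ext groups are taken among smooth representations. Its degree zero part is the spherical Hecke algebra $H_K$, which is commutative. What happens in higher degrees depends on $k$.

\begin{enumerate}
\item Suppose $k=\bbZ/\ell^r\bbZ$, where the prime $\ell$ does not divide the order of the Weyl group. Then $E_K^*$ is graded-commutative if $q\equiv1\bmod\ell^r$, by Venkatesh's derived Satake isomorphism \cite{Ven}. Gehrmann \cite{Geh} relaxed the hypothesis to $q\equiv1\bmod\ell$ by means of Gelfand's trick.

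\item Suppose $k$ is a field of characteristic $p$. Under restrictions on $p$ and $\F$, Ronchetti \cite{Ron} and Kozio{\l}--P\'epin \cite{KP} construct Satake homomorphisms from $E_K^*$ to the corresponding algebra of a maximal torus, and \cite{KP} also treats some larger Levi subgroups. Higher Satake transforms of the degree zero part are studied in \cite{BJPS}. The algebra of a torus is graded-commutative, so a homomorphism into it cannot detect a graded commutator.

\item The closest work to ours is that of Kozio{\l}--Ollivier--Stockton \cite{KOS}, also in characteristic $p$. They prove that $E_K^*$ is commutative for $G=\SL_2(\bbQ_p)$ with $p\geq5$. They also prove that it is not graded-commutative for $G=\SL_2(\F)$ when $\F/\bbQ_p$ is unramified, $p$ is odd and $q\neq3$. They leave open whether $E_K^*$ is commutative in general.
\end{enumerate}

For the rest of the article, $k$ is a field of characteristic $p$. We say that $\bG$ is of \emph{type $\PGL_2^r$} if its center is connected and its root system is $A_1^r$ for some $r\geq1$. Examples are $\GL_2$ and $\PGL_2$, but not $\SL_2$. We call the pair $(\bG,\F)$ \emph{exceptional} if $\bG$ is of type $\PGL_2^r$ and $(p-1)/2<e<p-1$. We prove the following.

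\begin{enumerate}[i.]
\item The algebra $E_K^*$ is commutative if and only if $G$ is trivial, or a torus with $p=2$, or $\bbQ_p^\times$, or one of $\SL_2(\bbQ_p)$ and $\PGL_2(\bbQ_p)$ with $p\geq5$ (Theorem \ref{thm:comm}). This holds for every $\bG$, $\F$ and $p$.
\item If $(\bG,\F)$ is not exceptional, then $E_K^*$ is graded-commutative if and only if $\bG$ is a torus (Theorem \ref{thm:graded}).
\item Suppose $\bG$ is not a torus. Then $H_K$ is not central in $E_K^*$ if $e\geq p-1$. The same holds if $2e\geq p-1$ and $\bG$ is not of type $\PGL_2^r$ (Proposition \ref{prop:noncentral}).
\end{enumerate}

Point ii applies to all groups if $\F$ is unramified or $p\leq3$. It applies to all fields if $\bG$ is semisimple and simply connected, or has a simple factor of rank at least $2$. We do not settle graded commutativity for exceptional pairs; Remark \ref{rem:left} explains where the method stops.

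There are three steps. In Subsection \ref{subsec:levi} we show that both commutativity properties pass from $G$ to every Levi subgroup. This needs no Satake homomorphism and no hypothesis on $p$. In Subsection \ref{subsec:noncentral} we prove point iii, using cohomology classes of root subgroups which survive multiplication by a Hecke operator on one side only. In Section \ref{sec:rankone} we treat semisimple rank one when $2e\leq p-1$. As in \cite[\S3.5]{KOS}, we look at three neighbors of a vertex of the tree. The cohomology of their stabilizer is not an exterior algebra when $\F$ is ramified, and we replace the degree one classes of \cite{KOS} by classes of degrees $ef$ and $2ef-1$. Their graded commutator is detected by the integer $2(e+1)\binom{2e}{e}^f$.

In \cite{KOS}, commutativity for $\SL_2(\bbQ_p)$ is deduced from a surjection onto $E_K^*$ from the center of the Iwahori--Hecke Ext-algebra. This is a derived form of the compatibility between the Bernstein and Satake isomorphisms. By point i, such a surjection cannot exist for any other non-toral split group except possibly $\PGL_2(\bbQ_p)$ with $p\geq5$. By point ii, using the graded center does not help for any non-exceptional pair (Corollary \ref{cor:center}).

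\section{Spherical Hecke Ext-algebras of split groups}

\subsection{Generalities}

\subsubsection{Notation}
The algebra $E_K^*$ is obtained from its version over $\bbF_p$ by extending scalars, so \textbf{we take $k=\overline{\bbF}_p$}. We write $H^*(\Gamma)$ for the continuous cohomology $H^*(\Gamma,k)$ of a profinite group. For $\epsilon=\pm1$, a graded algebra is \emph{$\epsilon$-commutative} if $ab=\epsilon^{ij}ba$ whenever $a$ and $b$ have degrees $i$ and $j$.

Let $\pi$ be a uniformizer and $n:=ef$. The letter $\sigma$ ranges over the embeddings $\bbF_q\hookrightarrow k$, and $\Nm:=\prod_\sigma\sigma$ is the norm to $\bbF_p$.

Fix opposite Borel subgroups $\mathbf B=\mathbf T\mathbf N$ and $\mathbf B^-=\mathbf T\mathbf N^-$. Let $\Phi$ be the root system, $\Delta$ the set of simple roots, and $u_\alpha:\mathbf G_a\to\mathbf N_\alpha$ the root isomorphisms. Italic letters denote $\F$-points, and a subscript $0$ denotes $\Oo$-points. For a cocharacter $\lambda$ of $\mathbf T$, put $t_\lambda:=\lambda(\pi)$ and $K_\lambda:=K\cap t_\lambda Kt_\lambda^{-1}$.

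Let $\Y:=G/K$, with base point $x_0$. Every pair $(x,y)\in\Y^2$ is a $G$-translate of $(x_0,t_\lambda x_0)$ for a unique dominant $\lambda=:\inv(x,y)$. Its stabilizer is denoted by $G_{xy}$. We will use the following standard fact \cite[\S2]{Gro}.
\begin{equation}\label{eq:cartan}
\text{If $\inv(x,z)=\lambda+\mu$ with $\lambda,\mu$ dominant, exactly one $y$ has $\inv(x,y)=\lambda$ and $\inv(y,z)=\mu$.}
\end{equation}

\subsubsection{The Yoneda product}
We use the description of $E_K^*$ by equivariant families, as in \cite[\S2]{Ven} and \cite{Ron}. By Shapiro's lemma, an element of $E_K^i$ is a family of classes $a(x,y)\in H^i(G_{xy})$ which satisfies $a(gx,gy)=g_*a(x,y)$ and vanishes outside finitely many $G$-orbits. Thus $E_K^i=\bigoplus_\lambda H^i(K_\lambda)$, with $\lambda$ dominant. We write $\tau_\lambda\in H_K$ for the element $1\in H^0(K_\lambda)$.

Let $H$ be a closed subgroup of $G_{xz}$, and let $H_y$ be the stabilizer in $H$ of $y\in\Y$. Then
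\begin{equation}\label{eq:product}
(ab)(x,z)|_H=\sum_{y\in H\backslash\Y}\cores^{H_y}_H\big(a(x,y)|_{H_y}\cup b(y,z)|_{H_y}\big).
\end{equation}
For $H=G_{xz}$ this is \cite[Prop.~2.10]{KOS}. The general case follows from the double coset formula \cite[\S I.5]{NSW}.

In particular, the summand $H^*(K)$ with its cup product is a subalgebra of $E_K^*$. For a torus, \eqref{eq:product} gives the graded-commutative algebra
\begin{equation}\label{eq:torus}
E^*_{T_0}=k[T/T_0]\otimes_kH^*(T_0).
\end{equation}

\subsubsection{Characters of $\bbF_q^\times$}

\begin{lemma}\label{lem:digits}
Let $(j_\sigma)$ be a family of integers.
\begin{enumerate}
\item Suppose $|j_\sigma|\leq p-1$ for all $\sigma$ and $\prod\sigma^{j_\sigma}=1$ on $\bbF_q^\times$. Then the family is constant, with value $0$, $p-1$ or $1-p$.
\item Suppose the $j_\sigma$ are nonnegative and not all zero, and $\prod\sigma^{j_\sigma}=\Nm^j$ on $\bbF_q^\times$ with $1\leq j\leq p-1$. Then $\sum j_\sigma\geq jf$.
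\end{enumerate}
\end{lemma}

\begin{proof}
Number the embeddings as $\sigma_0^{p^i}$ with $0\leq i<f$. In (1), the integer $\sum j_ip^i$ is $0$ or $\pm(q-1)$, which forces the stated values. In (2), replacing $p$ copies of $\sigma$ by one copy of $\sigma^p$ preserves the character and lowers the sum. Repeating this leads to a nonzero family with entries in $[0,p-1]$. Such a family is determined by its character, so it is $(j,\dots,j)$.
\end{proof}

\subsection{Passing to a Levi subgroup}\label{subsec:levi}

Let $\mathbf P=\mathbf M\mathbf V$ be a standard parabolic subgroup, with opposite $\mathbf P^-=\mathbf M\mathbf V^-$. Let $\Delta_M$ be the set of simple roots of $\mathbf M$, and $Q_M^\vee$ its coroot lattice. We view $\Y_M:=M/M_0$ as a subset of $\Y$, and write $\inv_M$ and $M_\lambda$ for the analogues of $\inv$ and $K_\lambda$. A cocharacter $\lambda$ is \emph{$P$-regular} if it is dominant and $\langle\alpha,\lambda\rangle>0$ for all $\alpha\in\Delta\smallsetminus\Delta_M$.

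Statements like the next lemma are familiar from the degree zero theory (compare \cite{Her}). We give a proof of the form we need.

\begin{lemma}\label{lem:triangles}
Let $\lambda,\mu,\nu$ be $P$-regular.
\begin{enumerate}
\item We have $K_\nu=(t_\nu V_0t_\nu^{-1})\,M_\nu\,V_0^-$.
\item Suppose $\lambda+\mu-\nu\in Q_M^\vee$, and put $z:=t_\nu x_0$. Then
\[ \{y\in\Y:\inv(x_0,y)=\lambda,\ \inv(y,z)=\mu\}=\{y\in\Y_M:\inv_M(x_0,y)=\lambda,\ \inv_M(y,z)=\mu\}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta$ be the sum of the roots in $\mathbf V$. It is a dominant weight which extends to a character of $\mathbf M$, and its stabilizer in the Weyl group is the Weyl group $W_M$ of $\mathbf M$. Let $\mathsf L$ be the Weyl module over $\Oo$ with lowest weight $-\delta$. Every other weight of $\mathsf L$ has the form $-\delta+\sum_{\alpha\in\Delta}n_\alpha\alpha$, where all $n_\alpha\geq0$ and $n_\alpha>0$ for some $\alpha\notin\Delta_M$. Hence, for $P$-regular $\nu$,
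\begin{equation}\label{eq:weights}
\langle\chi,\nu\rangle>-\langle\delta,\nu\rangle\qquad\text{for every weight $\chi\neq-\delta$ of $\mathsf L$.}
\end{equation}
So $\pi^{\langle\delta,\nu\rangle}t_\nu$ preserves $\mathsf L$, and it induces on $\mathsf L/\pi\mathsf L$ the projector $\pp$ onto the lowest weight line.

We claim that for $g\in K$,
\begin{equation}\label{eq:bigcell}
\pp g\pp\neq0\quad\Longrightarrow\quad g\in V_0M_0V_0^-.
\end{equation}
Write the reduction of $g$ as $u\dot wb$, with $u\in\mathbf N(\bbF_q)$, $b\in\mathbf B^-(\bbF_q)$ and $w$ in the Weyl group. Then $\pp g\pp$ is a multiple of $\pp\dot w\pp$, which vanishes unless $w\in W_M$. So if $\pp g\pp\neq0$, the reduction of $g$ lies in the open subscheme $\mathbf V\mathbf M\mathbf V^-$. Since $\Oo$ is local, so does $g$.

(1) The inclusion $\supseteq$ is clear. Let $g\in K_\nu$ and $g':=t_\nu^{-1}gt_\nu\in K$. Then $g\pp=\pp g'$, so $\pp g\pp=\pp g'\pp=g\pp\neq0$. By \eqref{eq:bigcell}, both $g$ and $g'$ lie in $V_0M_0V_0^-$. Write $g=vmv^-$ accordingly. Uniqueness of factorization in $VMV^-$ gives $t_\nu^{-1}vt_\nu\in V_0$ and $t_\nu^{-1}mt_\nu\in M_0$, as required.

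(2) Call the right-hand set $Z$. It is contained in the left-hand set. A point $y\in Z$ can be written both as $mt_\lambda x_0$ and as $t_\nu m't_\mu^{-1}x_0$, with $m,m'\in M_0$. The first expression shows that $V_0^-$ fixes $y$, and the second that $t_\nu V_0t_\nu^{-1}$ fixes $y$. By (1), the set $Z$ is stable under $K_\nu$.

Now let $y$ lie in the left-hand set. The triple $(x_0,y,z)$ is a $G$-translate of $(x_0,t_\lambda x_0,t_\lambda gt_\mu x_0)$ for some $g\in K$, and $t_\lambda gt_\mu\in Kt_\nu K$. Since $\langle\delta,\nu\rangle=\langle\delta,\lambda+\mu\rangle$, the operator $\pi^{\langle\delta,\nu\rangle}t_\lambda gt_\mu$ reduces to $\pp g\pp$. This reduction is nonzero, so $g=vmv^-$ as in \eqref{eq:bigcell}. Translating by $t_\lambda v^{-1}t_\lambda^{-1}$ gives the triple
\[ (x_0,\ t_\lambda x_0,\ t_\lambda mt_\mu x_0) \]
in $\Y_M$. Put $\nu':=\inv_M(x_0,t_\lambda mt_\mu x_0)$. Then $\nu'=w\nu$ for some $w$ in the Weyl group. Moreover $\langle\delta,\nu'\rangle=\langle\delta,\lambda+\mu\rangle=\langle\delta,\nu\rangle$, because $\delta$ is a character of $\mathbf M$. Applying \eqref{eq:weights} to $-w^{-1}\delta$ gives $w\in W_M$, so $\nu'=\nu$. A further translation by an element of $M$ gives a triple $(x_0,y',z)$ with $y'\in Z$. Thus $y\in K_\nu y'\subseteq Z$.
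\end{proof}

\begin{proposition}\label{prop:levi}
If $E_K^*$ is $\epsilon$-commutative, then so is the spherical Hecke Ext-algebra $E^*_{M_0}$ of $M$.
\end{proposition}

\begin{proof}
Suppose it is not. Then there are $M$-dominant $\lambda,\mu,\nu$ and classes $\theta\in H^i(M_\lambda)$, $\theta'\in H^j(M_\mu)$ such that $\theta\theta'-\epsilon^{ij}\theta'\theta$ is nonzero at $(x_0,t_\nu x_0)$. This forces $\lambda+\mu-\nu\in Q_M^\vee$. Choose $r\geq1$ such that $\theta$ and $\theta'$ are inflated from the images of $M_\lambda$ and $M_\mu$ in $\mathbf M(\Oo/\pi^r)$.

Let $\zeta$ be a central cocharacter of $\mathbf M$. Replacing $(\lambda,\mu,\nu)$ by $(\lambda+\zeta,\mu+\zeta,\nu+2\zeta)$ changes neither the groups nor the products. We may therefore assume that $\lambda,\mu,\nu$ have pairing at least $r$ with every root in $\mathbf V$. In particular they are $P$-regular.

By Lemma \ref{lem:triangles}(1), reduction modulo $\pi^r$ sends $K_\lambda$ into $\mathbf P^-(\Oo/\pi^r)$. Composing with the projection to $\mathbf M(\Oo/\pi^r)$ maps $K_\lambda$ onto the image of $M_\lambda$. Hence $\theta$ is the restriction of a class $a\in H^i(K_\lambda)$. Likewise $\theta'$ is the restriction of some $b\in H^j(K_\mu)$.

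Apply \eqref{eq:product} with $H=M_\nu$. By Lemma \ref{lem:triangles}(2), the resulting sum is, term by term, the one which computes the product in $E^*_{M_0}$. So
\[ (ab)(x_0,t_\nu x_0)|_{M_\nu}=(\theta\theta')(x_0,t_\nu x_0), \]
and similarly for $ba$. Therefore $ab\neq\epsilon^{ij}ba$.
\end{proof}

\subsection{Classes which do not commute with $H_K$}\label{subsec:noncentral}

\subsubsection{Extending volume forms}
Let $U$ be a free $\Oo$-module of finite rank, so that $H^*(U)$ is the exterior algebra on $\Hom(U,k)$. Let $A$ be a profinite group acting continuously and $\Oo$-linearly on $U$. Let $W$ be an $A$-equivariant $\Oo$-module quotient of $U/pU$, of length $j$.

Fix a basis of $\Hom(W,\bbF_p)$. We write $\vol_W$ for the cup product of its elements, a class of degree $jf$, pulled back to any group which maps to $W$. Let $\chi_W:A\to\bbF_p^\times$ be the determinant of the action on the $\bbF_p$-vector space $W$.

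\begin{lemma}\label{lem:volume}
If $1\leq j\leq p-1$, then $\vol_W\in H^{jf}(U)$ is the restriction of a class in $H^{jf}(A\ltimes U,k(\chi_W))$.
\end{lemma}

\begin{proof}
In the Hochschild--Serre spectral sequence $E_2^{s,t}=H^s(A,H^t(U)\otimes\chi_W)$, the class $\vol_W$ lies in $E_2^{0,jf}$. We show that all differentials vanish on it.

The group $\bbF_q^\times$ acts on $U$ by Teichm\"uller scalars and commutes with $A$. It therefore acts on the spectral sequence, through its action on $H^t(U)$. It acts on $\vol_W$ by $\Nm^{-j}$, and on $H^t(U)$ by characters $\prod\sigma^{-j_\sigma}$ with $j_\sigma\geq0$ and $\sum j_\sigma=t$. By Lemma \ref{lem:digits}(2), the character $\Nm^{-j}$ does not occur in the rows $0<t<jf$. The differentials into the row $t=0$ vanish because the extension splits.
\end{proof}

\subsubsection{Left and right multiplication by $\tau_\mu$}

\begin{proposition}\label{prop:noncentral}
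Suppose $\bG$ is not a torus, and that one of the following holds:
\begin{enumerate}[(a)]
\item $e\geq p-1$;
\item $2e\geq p-1$ and $\bG$ is not of type $\PGL_2^r$.
\end{enumerate}
Then $H_K$ is not central in $E_K^*$.
\end{proposition}

\begin{proof}
We are in one of two cases.
\begin{itemize}
\item[(A)] There are a nonempty set $\Psi$ of pairwise orthogonal simple roots and an integer $j$ with $1\leq j\leq\min(e,p-1)$ such that $j\sum_{\alpha\in\Psi}\alpha\in(p-1)X^*(\mathbf T)$.
\item[(B)] We have $e<p-1\leq2e$, and there are simple roots $\alpha,\beta$ with $\langle\alpha,\beta^\vee\rangle=-1$.
\end{itemize}
Indeed, under (a) we take $j=p-1$ and any one simple root. Suppose (b) holds and (a) does not, so that $p$ is odd. If the Dynkin diagram has an edge, we are in (B). Otherwise $\Phi=A_1^r$ and the center is disconnected, so there is a character $\chi$ in $\bbQ\Phi$ but not in $\bbZ\Phi$. Since $2\chi=\sum_{\alpha\in\Delta}\langle\chi,\alpha^\vee\rangle\alpha$, we are in (A) with $j=(p-1)/2$ and $\Psi=\{\alpha\in\Delta:\langle\chi,\alpha^\vee\rangle\text{ is odd}\}$.

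\smallskip
\emph{Step 1: classes on the Borel subgroups.} We construct a character $\psi$ of $\mathbf T(\bbF_q)$ and classes
\[ \theta^-\in H^*(B_0^-,k(\psi^{-1})),\qquad\theta^+\in H^*(B_0,k(\psi)). \]
We also specify subgroups $U^-\subseteq N_0^-$ and $U^+\subseteq N_0$, with quotients $W^\pm$, such that $\theta^\pm|_{U^\pm}=\vol_{W^\pm}$.

In case (A), put $\psi=1$, $\theta^+=1$ and $U^+=W^+=0$. Put $U^-:=\prod_{\alpha\in\Psi}N_{-\alpha,0}\cong\Oo^\Psi$ and $W^-:=(\Oo/\pi^j)^\Psi$. For each $\alpha\in\Psi$, apply Lemma \ref{lem:volume} to the quotient $T_0\ltimes N_{-\alpha,0}$ of $B_0^-$, with $W=\Oo/\pi^j$. Let $\theta^-$ be the cup product of the resulting classes. Its coefficient character is $\Nm\circ(-j\sum_\Psi\alpha)$, which is trivial.

In case (B), put $m:=p-1-e$, so that $1\leq m\leq e$, and put $\psi:=\Nm\circ(m\alpha)$. Let $U^+:=N_{\alpha,0}$ and $W^+:=\Oo/\pi^m$. We obtain $\theta^+$ by applying Lemma \ref{lem:volume} to the quotient $T_0\ltimes U^+$ of $B_0$.

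Since $\langle\alpha,\beta^\vee\rangle=-1$, the only root $i\alpha+i'\beta$ with $i'\geq2$ is $3\alpha+2\beta$ in type $G_2$. Hence $U^-:=N_{-\beta,0}N_{-\alpha-\beta,0}$ is a group isomorphic to $\Oo^2$. The root subgroups of $N_0^-$ other than those of $-\alpha,-\beta,-\alpha-\beta$ generate a normal subgroup of $B_0^-$. The quotient is $A\ltimes U^-$, with $A=T_0N_{-\alpha,0}$. Here $u_{-\alpha}(c)$ acts on $\Oo^2$ by $(x,y)\mapsto(x,y\pm cx)$. As $m\leq e$, the quotient $W^-:=\Oo/\pi^e\oplus\Oo/\pi^m$ is $A$-equivariant. Its length is $p-1$, and
\[ \chi_{W^-}=\Nm\circ\big(-e\beta-m(\alpha+\beta)\big)=\psi^{-1}. \]
Lemma \ref{lem:volume} provides $\theta^-$.

\smallskip
\emph{Step 2: a class on $K_\lambda$.} Choose $r\geq e$ such that $\theta^\pm$ come from classes on $\mathbf B(\Oo/\pi^r)$ and $\mathbf B^-(\Oo/\pi^r)$. After increasing $r$, we may assume that these classes already restrict to $\vol_{W^\pm}$ on the images of $U^\pm$. Let $\lambda$ have pairing at least $r$ with every simple root. By Lemma \ref{lem:triangles}(1), there are homomorphisms
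\[ \rho^-:K_\lambda\to\mathbf B^-(\Oo/\pi^r),\ \ g\mapsto g,\qquad\rho^+:K_\lambda\to\mathbf B(\Oo/\pi^r),\ \ g\mapsto t_\lambda^{-1}gt_\lambda, \]
and they induce the same map to $\mathbf T(\bbF_q)$. So
\[ a:=(\rho^-)^*\theta^-\cup(\rho^+)^*\theta^+ \]
is a class in $H^*(K_\lambda)$ with trivial coefficients.

Put $S:=(t_\lambda U^+t_\lambda^{-1})\,U^-$. In case (A) this is a free $\bbZ_p$-module. In case (B), the only nontrivial commutators between the three root subgroups are
\[ \big[u_\alpha(\pi^{\langle\alpha,\lambda\rangle}c),u_{-\alpha-\beta}(y)\big]\in u_{-\beta}(\pi^{\langle\alpha,\lambda\rangle}\Oo)\subseteq u_{-\beta}(p\Oo). \]
So $S$ is a torsion-free pro-$p$ group of finite rank with $[S,S]\subseteq S^p$. As $p$ is odd in this case, $S$ is uniform. In both cases $H^*(S)$ is the exterior algebra on $H^1(S)$; for uniform groups this is Lazard's theorem \cite[Thm.~5.1.5]{SW}.

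The group $S$ surjects onto $W^-\times W^+$. The map $\rho^-$ kills $t_\lambda U^+t_\lambda^{-1}$, and $\rho^+$ kills $U^-$. Therefore
\begin{equation}\label{eq:aS}
a|_S=\vol_{W^-}\cup\vol_{W^+}\neq0.
\end{equation}

\smallskip
\emph{Step 3: the two products.} Choose a dominant $\mu$ whose pairing with every simple root is at least $e$, except that $\langle\alpha,\mu\rangle=0$ in case (B). Then $S\subseteq K_{\lambda+\mu}$. The group $S':=t_\mu^{-1}St_\mu$ is contained in $S$, and it maps trivially to $W^-\neq0$. So $a|_{S'}=0$ by \eqref{eq:aS}. With $z:=t_{\lambda+\mu}x_0$, formulas \eqref{eq:cartan} and \eqref{eq:product} give
\[ (a\tau_\mu)(x_0,z)|_S=a|_S\neq0,\qquad(\tau_\mu a)(x_0,z)|_S=(t_\mu)_*(a|_{S'})=0.\qedhere \]
\end{proof}

\section{Groups of semisimple rank one}\label{sec:rankone}

\subsection{Reduction to a congruence subgroup}\label{subsec:tree}

\textbf{Until the end of Subsection \ref{subsec:commutator}, $\bG$ has semisimple rank one and $2e\leq p-1$.} In particular $p$ is odd. Let $\alpha$ be the positive root.

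The group $G$ acts on the Bruhat--Tits tree through its adjoint group $\PGL_2(\F)$. There is a homomorphism $\SL_2(\F)\to G$ whose composite with $G\to\PGL_2(\F)$ is the natural map. Let $o$ be the vertex fixed by $\PGL_2(\Oo)$; its neighbors are the points of $\mathbb P^1(\bbF_q)$. We choose the identifications so that $K$ fixes a neighbor of $o$. The orbit $\SL_2(\F)x_0\subseteq\Y$ is then identified with the set of vertices at odd distance from $o$. For $x$ in this orbit, we have $\inv(x,y)=\alpha^\vee$ if and only if $y$ is in the orbit and at distance $2$ from $x$.

Put
\[ L:=\ker\big(\SL_2(\Oo)\to\SL_2(\bbF_q)\big). \]
As $p$ is odd, $L$ embeds in $G$, and it maps isomorphically onto the first congruence subgroup of $\PGL_2(\Oo)$. The stabilizer of the pair $(0,\infty)$ in $\PGL_2(\F)$ is $D\ltimes L$, where $D\cong\bbF_q^\times$ is the group of diagonal Teichm\"uller matrices.

A class $a\in H^i(L)^D=H^i(D\ltimes L)$ pulls back to $G_{0\infty}$, and so defines an element of $E_K^i$ supported on $\alpha^\vee$. We denote this element by $a$ as well. For distinct $x,y\in\mathbb P^1(\bbF_q)$, we have $a(x,y)|_L=g_*a$ for any $g\in\PGL_2(\Oo)$ which sends $(0,\infty)$ to $(x,y)$.

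The vertices at distance $2$ from two distinct neighbors $x,z$ of $o$ are the other neighbors of $o$, and $L$ fixes all of them. So for two such elements $a$ and $b$, formula \eqref{eq:product} becomes
\begin{equation}\label{eq:matrix}
(ab)(x,z)|_L=\sum_{y\in\mathbb P^1(\bbF_q)\smallsetminus\{x,z\}}a(x,y)|_L\cup b(y,z)|_L.
\end{equation}

\subsection{Three cohomology classes}

We construct classes on $L$ from the cohomology of the $\bbF_p$-Lie algebra
\[ \mathfrak L:=\mathfrak{sl}_2(\bbF_q)\otimes_{\bbF_q}t\bbF_q[t]/(t^{e+1}). \]
Let $\Lambda^*:=\bigwedge^*_k\Hom_{\bbF_p}(\mathfrak L,k)$ be its Chevalley--Eilenberg complex. Besides the cohomological degree, it has a grading by the power of $t$, which we call the \emph{weight}. The differential preserves the weight and commutes with the action of $\PGL_2(\bbF_q)$. The notion of a \emph{liftable} cocycle in $\Lambda^*$ is defined in Appendix \ref{app}, where the facts we use about it are proved.

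We identify $\mathfrak{sl}_2(\bbF_q)$, equivariantly, with the space of vector fields $Q(u)\partial_u$ on $\mathbb P^1$, where $Q(u)=q_0+q_1u+q_2u^2$. We regard $q_0,q_1,q_2$ as linear forms on this space, and likewise $Q(\xi)$ and $Q'(\xi)$ for $\xi\in\bbF_q$.

Let $I$ be the ordered set of the $n$ pairs $(\sigma,i)$ with $1\leq i\leq e$, and fix $\iota_0=(\sigma_0,1)\in I$. For an $\bbF_q$-linear form $\ell$ and $\iota=(\sigma,i)$, define $\ell^{[\iota]}\in\Lambda^1$ by
\[ \textstyle\ell^{[\iota]}\big(\sum_jZ_jt^j\big):=\sigma(\ell(Z_i)). \]
It has weight $i$. The $3n$ elements $q_s^{[\iota]}$ form a basis of $\Lambda^1$. Put $w_0:=fe(e+1)/2$. The line $\Lambda^{3n}$ has weight $3w_0$, and $\PGL_2(\bbF_q)$ acts trivially on it.

For $\xi\in\bbF_q$, define
\[ \omega_\xi:=\prod_{\iota\in I}Q(\xi)^{[\iota]}\in\Lambda^n,\qquad\eta_\xi:=\omega_\xi\prod_{\iota\neq\iota_0}Q'(\xi)^{[\iota]}\in\Lambda^{2n-1}. \]
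Their weights are $w_0$ and $2w_0-1$. The $\omega_\xi$ are truncated analogues of the extremal cocycles of Garland--Lepowsky \cite{GL}. Finally, put
\[ \bar a:=-\sum_{\xi\in\bbF_q^\times}\Nm(\xi)^{-e}\omega_\xi,\qquad\bar b:=-\sum_{\xi\in\bbF_q^\times}\Nm(\xi)^{-e}\eta_\xi,\qquad\bar c:=q_1^{[\iota_0]}. \]

\begin{lemma}\label{lem:classes}
The elements $\bar a,\bar b,\bar c$ are $D$-invariant liftable cocycles. The involution $u\mapsto1/u$ multiplies them by $(-1)^n$, $(-1)^n$ and $-1$ respectively.
\end{lemma}

\begin{proof}
The element $u\mapsto du$ of $D$ multiplies $q_s^{[\sigma,i]}$ by $\sigma(d)^{s-1}$. So $D$ acts on a monomial by a character $\prod\sigma^{j_\sigma}$ with $|j_\sigma|\leq e$, and on $\omega_0$ and $\eta_0$ by $\Nm^{-e}$.

Since $2e\leq p-1$, Lemma \ref{lem:digits}(1) shows that a monomial with character $\Nm^{-e}$ has all $j_\sigma=-e$ or all $j_\sigma=e$. It is therefore of the form
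\[ \prod_{\iota\in I}q_s^{[\iota]}\prod_{\iota\in I'}q_1^{[\iota]},\qquad s\in\{0,2\},\quad I'\subseteq I. \]
In degree $n+1$ such a monomial has weight greater than $w_0$. In degree $2n$ it has weight $2w_0$. By Lemma \ref{lem:lift}(1), $\omega_0$ and $\eta_0$ are liftable cocycles. So is $\bar c$, since all weights in $\Lambda^2$ are at least $2$. The translation $u\mapsto u+\xi$ sends $\omega_0$ to $\omega_\xi$ and $\eta_0$ to $\eta_\xi$. Hence $\bar a$ and $\bar b$ are liftable cocycles.

We have $\Nm(\xi)^{-e}\omega_\xi=\prod_\iota(Q(\xi)/\xi)^{[\iota]}$. The element $u\mapsto du$ replaces $\xi$ by $d\xi$ in the forms $Q(\xi)/\xi$ and $Q'(\xi)$. This gives the invariance under $D$.

The involution sends $Q(u)$ to $-u^2Q(1/u)$. With $\xi'=1/\xi$, it therefore acts on linear forms by
\[ Q(\xi)/\xi\longmapsto-Q(\xi')/\xi',\qquad Q'(\xi)\longmapsto Q'(\xi')-2Q(\xi')/\xi',\qquad q_1\longmapsto-q_1. \]
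The terms $2Q(\xi')/\xi'$ vanish on multiplication by $\omega_{\xi'}$, and the signs follow.
\end{proof}

For distinct $x,y\in\mathbb P^1(\bbF_q)$, put $\bar a(x,y):=g\bar a$, where $g\in\PGL_2(\bbF_q)$ sends $(0,\infty)$ to $(x,y)$. Define $\bar b(x,y)$ and $\bar c(x,y)$ in the same way. By Lemma \ref{lem:classes}, these do not depend on $g$, and
\begin{equation}\label{eq:swap}
\bar a(y,x)=(-1)^n\bar a(x,y),\qquad\bar b(y,x)=(-1)^n\bar b(x,y),\qquad\bar c(y,x)=-\bar c(x,y).
\end{equation}

\subsection{A nonzero graded commutator}\label{subsec:commutator}

The group $\PGL_2(\bbF_q)$ is transitive on triples of distinct points and acts trivially on $\Lambda^{3n}$. So the element
\[ \Pi:=\bar a(x,y)\,\bar b(y,z)\,\bar c(z,x)\in\Lambda^{3n} \]
does not depend on the triple $(x,y,z)$ of distinct points. Put $\Omega:=\prod_\iota q_0^{[\iota]}q_1^{[\iota]}q_2^{[\iota]}$.

\begin{lemma}\label{lem:triple}
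We have $\Pi=\pm(e+1)\binom{2e}{e}^f\,\Omega$. In particular $\Pi\neq0$.
\end{lemma}

\begin{proof}
Introduce variables $X=(X_\sigma)$ and $Y=(Y_\sigma)$, and put
\[ \omega(X):=\prod_{\iota=(\sigma,i)}\big(q_0^{[\iota]}+X_\sigma q_1^{[\iota]}+X_\sigma^2q_2^{[\iota]}\big),\qquad\eta(X):=\omega(X)\prod_{\iota=(\sigma,i)\neq\iota_0}\big(q_1^{[\iota]}+2X_\sigma q_2^{[\iota]}\big). \]
These specialize to $\omega_\xi$ and $\eta_\xi$ at $X_\sigma=\sigma(\xi)$. Both have degree at most $2e$ in each variable. For $\eta$, this is because
\[ (q_0+sq_1+s^2q_2)\wedge(q_1+2sq_2)=q_0q_1+2s\,q_0q_2+s^2q_1q_2. \]
Since $e<p-1$, Lemma \ref{lem:digits}(1) and orthogonality of characters show that $\bar a$ and $\bar b$ are the coefficients of $\prod X_\sigma^e$ in $\omega(X)$ and $\eta(X)$.

We take $(x,y,z)=(0,\infty,1)$. Translating by $1$ and using \eqref{eq:swap}, we see that $\bar b(\infty,1)$ is $(-1)^n$ times the coefficient of $\prod(Y_\sigma-1)^e$ in $\eta(Y)$. The map $u\mapsto1-1/u$ sends $(\infty,0)$ to $(1,\infty)$, and more generally $\bar c(x,y)=\ell^{[\iota_0]}$, where $\ell$ is characterized as follows. It vanishes on the vector fields with a double zero at $x$ or at $y$. It takes the value $1$ on the field which vanishes at $x$ and $y$ and has derivative $1$ at $x$. For the pair $(1,0)$, these fields are $(u-1)^2\partial_u$, $u^2\partial_u$ and $u(u-1)\partial_u$. Hence $\bar c(1,0)=-(2q_0+q_1)^{[\iota_0]}$.

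In the product $\omega(X)\,\eta(Y)\,\bar c(1,0)$, we group the three factors with a given index $\iota$. For $\iota\neq\iota_0$ and for $\iota=\iota_0$ respectively, they contribute the determinants
\[ \begin{vmatrix}1&X_\sigma&X_\sigma^2\\1&Y_\sigma&Y_\sigma^2\\0&1&2Y_\sigma\end{vmatrix}=(Y_\sigma-X_\sigma)^2,\qquad\begin{vmatrix}1&X_0&X_0^2\\1&Y_0&Y_0^2\\-2&-1&0\end{vmatrix}=(Y_0-X_0)(X_0+Y_0-2X_0Y_0), \]
where $X_0:=X_{\sigma_0}$ and $Y_0:=Y_{\sigma_0}$. Thus
\[ \omega(X)\,\eta(Y)\,\bar c(1,0)=\pm(Y_0-X_0)^{2e-1}(X_0+Y_0-2X_0Y_0)\prod_{\sigma\neq\sigma_0}(Y_\sigma-X_\sigma)^{2e}\cdot\Omega. \]
Up to sign, $\Pi$ is the coefficient of $\prod X_\sigma^e(Y_\sigma-1)^e$ in this expression.

Each factor with $\sigma\neq\sigma_0$ contributes $(-1)^e\binom{2e}e$. In the remaining factor, the coefficient of $X_0^e$ is
\[ (-1)^e\binom{2e-1}{e}Y_0^e+(-1)^{e-1}\binom{2e-1}{e-1}Y_0^e(1-2Y_0)=(-1)^e\binom{2e}{e}Y_0^{e+1}. \]
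The coefficient of $(Y_0-1)^e$ in $Y_0^{e+1}$ is $e+1$. This proves the formula. The result is nonzero because $e+1\leq2e<p$.
\end{proof}

\begin{proposition}\label{prop:rankone}
Suppose $\bG$ has semisimple rank one and $2e\leq p-1$. Then there are $a\in E_K^n$ and $b\in E_K^{2n-1}$ with $ab\neq(-1)^nba$. Hence $E_K^*$ is not graded-commutative.
\end{proposition}

\begin{proof}
Choose lifts of $\bar a,\bar b,\bar c$. By averaging, we may take them to be $D$-invariant. Their classes $a,b,c\in H^*(L)^D$ define elements of $E_K^*$ as in Subsection \ref{subsec:tree}. Fix distinct points $x,z\in\mathbb P^1(\bbF_q)$. By \eqref{eq:matrix} and the graded commutativity of $H^*(L)$, we have in $H^{3n}(L)$
\begin{equation}\label{eq:test}
\big(ab-(-1)^nba\big)(x,z)\cup c(z,x)=\sum_{y\neq x,z}\big(a(x,y)\cup b(y,z)-a(y,z)\cup b(x,y)\big)\cup c(z,x).
\end{equation}
Conjugates and products of lifts are lifts of the conjugates and products. So the right-hand side is represented by a lift of the same expression in $\bar a,\bar b,\bar c$. By \eqref{eq:swap},
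\[ \bar a(y,z)\,\bar b(x,y)\,\bar c(z,x)=-\bar a(z,y)\,\bar b(y,x)\,\bar c(x,z)=-\Pi. \]
Hence \eqref{eq:test} is represented by a lift of $2(q-1)\Pi=-2\Pi$. By Lemmas \ref{lem:triple} and \ref{lem:lift}(2), it is nonzero.
\end{proof}

\begin{remark}
For $\F=\bbQ_p$ we have $\bar a=\bar b=\bar c=q_1^{[\iota_0]}$. We then recover the nonzero square of a degree one element found in \cite[\S\S3.4, 3.5]{KOS}.
\end{remark}

\subsection{The groups $\SL_2(\bbQ_p)$ and $\PGL_2(\bbQ_p)$}

For $\SL_2$, the next result is proved in \cite[\S3.4]{KOS} by computing the Iwahori--Hecke Ext-algebra. We give a short argument which covers both groups. It is a signed version of Gelfand's trick, which was introduced for derived Hecke algebras in \cite{Geh}.

\begin{proposition}\label{prop:Qp}
If $G$ is $\SL_2(\bbQ_p)$ or $\PGL_2(\bbQ_p)$ and $p\geq5$, then $E_K^*$ is commutative.
\end{proposition}

\begin{proof}
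The groups $K_\lambda$ have no $p$-torsion. By \cite[\S\S2.3.1, 2.3.2]{KOS}, they therefore have the following properties:
\begin{itemize}
\item $H^i(K_\lambda)=0$ for $i>3$;
\item the cup product $H^i(K_\lambda)\times H^{3-i}(K_\lambda)\to H^3(K_\lambda)\cong k$ is a perfect pairing;
\item the normalizer of $K_\lambda$ in $G$ acts trivially on $H^3(K_\lambda)$.
\end{itemize}
Consider the anti-involution $\mathcal J(a)(x,y):=a(y,x)$ of \cite[\S2.2.4]{KOS}. By \eqref{eq:product}, it satisfies $\mathcal J(ab)=(-1)^{ij}\mathcal J(b)\mathcal J(a)$ for $a\in E_K^i$ and $b\in E_K^j$.

Let $s\in K$ represent the nontrivial element of the Weyl group. The element $w:=t_\lambda s$ exchanges $x_0$ and $t_\lambda x_0$, so $\mathcal J$ acts on $H^*(K_\lambda)$ as $w_*$. It is trivial in degrees $0$ and $3$.

The group $K_\lambda$ is generated by $T_0$ and its intersections with the two root subgroups. As $p\geq5$, there is $t\in T_0$ with $\alpha(t)-1\in\bbZ_p^\times$, so these intersections consist of commutators. A class in $H^1(K_\lambda)$ is therefore determined by its restriction to $T_0$, on which $w$ acts by inversion. Thus $w_*=-1$ in degree $1$. By duality, $w_*=-1$ in degree $2$.

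We have shown that $\mathcal J$ acts on $E_K^i$ by $s_i:=(-1)^{i(i+1)/2}$. Hence $s_{i+j}\,ab=(-1)^{ij}s_is_j\,ba$. Since $s_{i+j}=(-1)^{ij}s_is_j$, we get $ab=ba$.
\end{proof}

\begin{lemma}\label{lem:Q3}
If $G$ is $\SL_2(\bbQ_3)$ or $\PGL_2(\bbQ_3)$, then $E_K^*$ is not commutative.
\end{lemma}

\begin{proof}
For $\SL_2$ this is Proposition \ref{prop:noncentral}(b). For $\PGL_2$, we find two classes of degree $3$ with nonzero product in the subalgebra $H^*(K)$. They anticommute, so they do not commute.

The kernel $L$ of $K\to\PGL_2(\bbF_3)\cong S_4$ is uniform, so $H^t(L)=\bigwedge^t\Hom(\mathfrak{sl}_2(\bbF_3),k)$. For $t=1,2$, this is the adjoint representation. It has no invariants, and it is free over a Sylow $3$-subgroup of $S_4$. The Hochschild--Serre spectral sequence therefore has only the rows $t=0$ and $t=3$, each equal to $H^*(S_4)$.

The matrix $\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)$ has order $3$, so a Sylow $3$-subgroup of $S_4$ lifts to $K$. Hence inflation from $S_4$ is injective, and the spectral sequence degenerates. Now $H^3(S_4)\neq0$. The product of a nonzero class inflated from $H^3(S_4)$ with a class which restricts to a generator of $H^3(L)$ is nonzero in $E_\infty^{3,3}$.
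\end{proof}

\section{Commutativity and graded commutativity}

Here $\bG$, $\F$ and $p$ are again arbitrary.

\begin{theorem}\label{thm:comm}
The algebra $E_K^*$ is commutative if and only if one of the following holds:
\begin{enumerate}[(a)]
\item $\bG$ is a torus and $p=2$;
\item $\bG$ is trivial, or $\bG=\mathbf G_m$ and $\F=\bbQ_p$;
\item $\bG$ is $\SL_2$ or $\PGL_2$, $\F=\bbQ_p$ and $p\geq5$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $p=2$, commutativity is the same as graded commutativity. It holds for tori by \eqref{eq:torus}. It fails for all other groups by Proposition \ref{prop:noncentral}(a).

Let $p$ be odd, and suppose $E_K^*$ is commutative. By Proposition \ref{prop:levi} for $\mathbf M=\mathbf T$ and \eqref{eq:torus}, the algebra $H^*(T_0)$ is commutative. The group $T_0$ has a direct factor $\bbZ_p^d$ with $d=n\dim\mathbf T$. So $H^*(T_0)$ contains an exterior algebra on $d$ generators, and $d\leq1$. Thus either $\bG$ is trivial, or $\F=\bbQ_p$ and $\bG$ is one of $\mathbf G_m$, $\SL_2$, $\PGL_2$. Lemma \ref{lem:Q3} excludes the last two when $p=3$.

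Conversely, for odd $p$ the algebra $H^*(\bbZ_p^\times)$ is exterior on one generator, which gives (b). Case (c) is Proposition \ref{prop:Qp}.
\end{proof}

\begin{theorem}\label{thm:graded}
Suppose $(\bG,\F)$ is not exceptional. Then $E_K^*$ is graded-commutative if and only if $\bG$ is a torus.
\end{theorem}

\begin{proof}
The case of a torus is \eqref{eq:torus}, so suppose $\bG$ is not a torus. If $2e\leq p-1$, apply Proposition \ref{prop:rankone} to the Levi subgroup attached to a simple root, and then apply Proposition \ref{prop:levi}. If $2e>p-1$, then either $e\geq p-1$ or $\bG$ is not of type $\PGL_2^r$. By Proposition \ref{prop:noncentral}, there is an element of degree zero which is not central.
\end{proof}

Subalgebras and quotients of an $\epsilon$-commutative graded algebra are $\epsilon$-commutative. This gives the following consequence, where $E_J^*$ is the Hecke Ext-algebra of an Iwahori subgroup $J\subseteq K$.

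\begin{corollary}\label{cor:center}
Outside the cases listed in Theorem \ref{thm:comm}, $E_K^*$ is neither a quotient nor a subalgebra of the center of $E_J^*$. If $\bG$ is not a torus and $(\bG,\F)$ is not exceptional, then $E_K^*$ is neither a graded quotient nor a graded subalgebra of the graded center of $E_J^*$, or of $E^*_{T_0}$. \qed
\end{corollary}

\begin{remark}\label{rem:left}
Exceptional pairs exist only for $p\geq5$; the first case is $p=5$, $e=3$. For these pairs $E_K^*$ is not commutative, by Theorem \ref{thm:comm}, but we do not know whether it can be graded-commutative. The classes of Subsection \ref{subsec:noncentral} are not available. The argument of Section \ref{sec:rankone} also fails, since $p$ divides $\binom{2e}{e}$ when $(p-1)/2<e<p-1$. By Proposition \ref{prop:levi}, it would be enough to find a nonzero graded commutator for the exceptional pairs of semisimple rank one.
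\end{remark}

\appendix

\section{Lifting Lie algebra cocycles}\label{app}

We keep the notation and assumptions of Subsections \ref{subsec:tree}--\ref{subsec:commutator}. The filtration below is the one which gives the spectral sequence of Lazard \cite{Laz} and Sorensen \cite{Sor}. It is applied to related cohomology computations in \cite{KP} and \cite{DLH}. We do not need the spectral sequence to degenerate.

For $g\in L$, let $v(g)$ be the largest $i$ such that $g\equiv1\bmod\pi^i$. Since $e<p-1$, the function $v/e$ is a $p$-valuation on $L$. It is invariant under conjugation by $\PGL_2(\Oo)$. The associated graded Lie algebra is $\mathfrak{sl}_2(\bbF_q)\otimes t\bbF_q[t]$, and the $p$-th power map induces multiplication by a nonzero multiple of $t^e$. The cokernel of this operator is $\mathfrak L$.

By Lazard's theorem (\cite[III.2.3.3]{Laz}, \cite[Thm.~28.3]{Sch}), reduced modulo $p$, the function $v$ defines a decreasing filtration on $R:=\bbF_p[\![L]\!]$ with the following properties. It defines the topology of $R$, and $\gr R$ is the enveloping algebra $U(\mathfrak L)$, compatibly with the action of $\PGL_2(\Oo)$.

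Let $C^*$ be the algebra of continuous inhomogeneous cochains of $L$ with values in $k$. Then $C^i$ is the space of continuous linear maps $R^{\widehat\otimes i}\to k$. Let $F_wC^i$ consist of those maps which vanish on the part of filtration greater than $w$. The $F_wC^*$ form an increasing exhaustive filtration by subcomplexes, with $F_{-1}C^*=0$. They are stable under $\PGL_2(\Oo)$, and $F_wC^*\cup F_{w'}C^*\subseteq F_{w+w'}C^*$.

The associated graded algebra $\gr C^*$ is the graded dual of the bar complex of $U(\mathfrak L)$. We obtain a $\PGL_2(\Oo)$-equivariant isomorphism of algebras
\begin{equation}\label{eq:gr}
\bigoplus_wH^*(\gr_wC^*)\cong H^*(\Lambda^*),
\end{equation}
which sends the summand of index $w$ to the part of weight $w$.

Let $\bar a\in\Lambda^i$ be a cocycle of weight $w$. A \emph{lift} of $\bar a$ is a cocycle in $F_wC^i$ whose class in $H^i(\gr_wC^*)$ corresponds to that of $\bar a$ under \eqref{eq:gr}. We call $\bar a$ \emph{liftable} if it has a lift. Taking lifts is compatible with linear combinations in a fixed weight, with products, and with the action of $\PGL_2(\Oo)$.

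\begin{lemma}\label{lem:lift}\hfill
\begin{enumerate}
\item Let $\bar a\in\Lambda^i$ have weight $w$, and suppose $D$ acts on it by a character $\psi$. Suppose that all weights in the $\psi$-eigenspace of $\Lambda^{i+1}$ are greater than $w$. Then $\bar a$ is a liftable cocycle.
\item A lift of a nonzero element of $\Lambda^{3n}$ has nonzero class in $H^{3n}(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The differential of $\bar a$ has weight $w$ and character $\psi$, so it is zero. The order of $D$ is prime to $p$, so taking $\psi$-eigenspaces is exact. By \eqref{eq:gr}, we have $H^{i+1}(\gr_{w'}C^*)^\psi=0$ for all $w'<w$. By induction on the filtration, $H^{i+1}(F_{w-1}C^*)^\psi=0$. Hence $H^i(F_wC^*)^\psi\to H^i(\gr_wC^*)^\psi$ is surjective.

(2) All weights in $\Lambda^{3n-1}$ are less than $3w_0$. So a nonzero element of $\Lambda^{3n}$ is not a coboundary, and $H^{3n-1}(\gr_wC^*)=0$ for $w\geq3w_0$. The latter implies that $H^{3n}(F_{w-1}C^*)\to H^{3n}(F_wC^*)$ is injective for $w>3w_0$. The lift is nonzero in $H^{3n}(F_{3w_0}C^*)$. It therefore remains nonzero in $\varinjlim_wH^{3n}(F_wC^*)=H^{3n}(L)$.
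\end{proof}

\end{document}
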